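\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{RULE}{Reduction Rule}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BGD}{\textsc{Block Graph Deletion}}

\begin{document}
\title[A simple kernel for block graph deletion]{A simple quadratic kernel for block graph deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \BGD\ problem asks whether a graph has a set of at most $k$ vertices whose removal leaves a graph all of whose blocks are cliques. Kim and Kwon gave a kernel with $\cO(k^6)$ vertices for this problem, and Agrawal, Kolay, Lokshtanov and Saurabh lowered the bound to $\cO(k^4)$. We give a short, self-contained proof that $\cO(k^2)$ vertices suffice. The proof uses four reduction rules and maximum matchings in bipartite graphs. It needs neither Gallai's $A$-path theorem nor an approximation algorithm.
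\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that turns an instance $(x,k)$ into an equivalent instance whose size is bounded by a function of the parameter $k$. It is a \emph{polynomial kernel} if this function is a polynomial.

Many kernels concern the deletion of $k$ vertices from a graph so as to reach a prescribed class. For forests this is the \textsc{Feedback Vertex Set} problem. Thomass\'e~\cite{Thomasse} found a kernel for it with $4k^2$ vertices, and Iwata~\cite{Iwata} one with $2k^2+k$ vertices. A quadratic bound is also known when each remaining component must be a clique or a tree~\cite{Kumabe}. Richer tree-like classes have required longer arguments and higher exponents. Deletion to chordal graphs has a polynomial kernel~\cite{JP}, with $\cO(k^{12}\log^{10}k)$ vertices~\cite{ALMSZ}, and deletion to Ptolemaic graphs has one with $\cO(k^5)$ vertices~\cite{Tsur}.

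Between forests and Ptolemaic graphs lie the \emph{block graphs}, whose blocks are all cliques. They give rise to the following problem. (Its edge deletion version, which goes by the same name, has a quadratic vertex kernel~\cite{DPRT}.)

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\BGD\\
\textbf{Input:} A graph $G$ and a positive integer $k$\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Can $G$ be made a block graph by deleting at most $k$ vertices?}}
\smallskip

The main theorem of Kim and Kwon~\cite{KK} is that \BGD\ has a kernel with $\cO(k^6)$ vertices. Their proof uses six reduction rules, Gallai's $A$-path theorem~\cite{Gallai}, the expansion lemma~\cite{Thomasse}, and a two-phase coloring of a contracted block tree. Agrawal, Kolay, Lokshtanov and Saurabh~\cite{AKLS} reached $\cO(k^4)$ vertices by combining essentially the same rules with a $4$-approximation algorithm. Both papers also give single-exponential algorithms, which we do not revisit. We give a simpler proof of the kernel theorem, and it yields a better bound.

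\begin{THM}\label{thm:main}
\BGD\ has a kernel with at most $175k^2+k$ vertices.
\end{THM}

The plan is that of Thomass\'e, as adapted to block graphs by Kim and Kwon: first bound the number of cliques in the neighborhood of each vertex, and then count in the forest of blocks left by a solution. Three changes make it short.
\begin{enumerate}
\item One local search does the work of both Gallai's theorem and the expansion lemma. Given some disjoint paths, we match the components around them to their vertices. The matching either splits a path into two or exhibits edges that can be deleted.
\item Deleting these edges needs no compensating gadget, so every rule makes the graph smaller.
\item We compare a set of twins with its own neighborhood, rather than with $k$. The sizes of all blocks can then be summed along the edges of one forest. No bound on the largest block or on the maximum degree of that forest is needed.
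\end{enumerate}

Several ingredients are borrowed. Rule~\ref{rule:boundary} below merges three rules of~\cite{KK}, Rule~\ref{rule:flower} is the usual flower rule, and Rule~\ref{rule:crown} is a variant of the expansion rules of~\cite{Thomasse,KK}. The alternating path argument that finds it is the standard one for crowns~\cite{CFJ}, and reducing an element left unused by an expansion is a known device~\cite{FLLSTZ}. Rule~\ref{rule:twin} resembles the critical clique rules for \textsc{Cluster Editing}~\cite{Guo}. The splitting of paths is in the spirit of the frame arguments of~\cite{BHJ}, and the incidence graph of vertices and cliques is used in~\cite{AKLS}. Our proof does not rely on any result of these papers.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and we put $N[X]:=X\cup N(X)$ and $X+v:=X\cup\{v\}$. Paths, components and blocks are identified with their vertex sets. A nonempty set $X$ is \emph{connected} if $G[X]$ is. For $A\subseteq V(G)$, an \emph{$A$-path} is a path with two distinct ends in $A$ and no other vertex in $A$. A \emph{diamond} is an induced subgraph isomorphic to $K_4$ minus an edge.

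A \emph{block} is a maximal connected subgraph that has at least one edge and no cut vertex of its own. In particular, an isolated vertex lies in no block. We use three textbook facts~\cite{Diestel}. Every cycle, and every clique with at least two vertices, lies in a unique block. Any two nonadjacent vertices of a block lie on a common cycle. The bipartite graph that joins each block to the vertices it contains is a forest, which we call the \emph{incidence forest}.

A cycle, not necessarily induced, is \emph{bad} if two of its vertices are nonadjacent. By the facts above, a graph is a block graph if and only if it has no bad cycle. In particular, induced subgraphs of block graphs are block graphs. A \emph{solution} of $G$ is a set $Z\subseteq V(G)$, of any size, such that $G-Z$ is a block graph. All our exchanges of solutions come from one observation.

\begin{LEM}\label{lem:exchange}
Let $C$ and $Y$ be disjoint vertex sets of $G$ such that $\abs{N(C)\setminus Y}\le 1$ and $N[C]\setminus Y$ induces a block graph. If $G-(C\cup Z)$ is a block graph, then $(Z\setminus C)\cup Y$ is a solution of $G$.
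\end{LEM}
\begin{proof}
In $G-Y$, at most one vertex outside $C$ has a neighbor in $C$. So a cycle that avoids $(Z\setminus C)\cup Y$ lies either in $G[N[C]\setminus Y]$ or in $G-(C\cup Z)$, and it is not bad.
\end{proof}

\section{Reduction rules}\label{sec:rules}

A rule is \emph{safe} if it does not change the answer to the instance $(G,k)$.

\subsection{Basic reduction rules}

\begin{RULE}[Small boundary rule]\label{rule:boundary}
Let $C$ be a connected set such that $N[C]$ induces a block graph. If $\abs{N(C)}\le 1$, delete $C$. If $\abs{N(C)}=2$ and $\abs{C}\ge 2$, contract $C$ to a single vertex.
\end{RULE}

\begin{LEM}\label{lem:boundary}
Reduction Rule~\ref{rule:boundary} is safe.
\end{LEM}
\begin{proof}
If $\abs{N(C)}\le1$, then no bad cycle meets $C$. Suppose that $N(C)=\{a,b\}$. By Lemma~\ref{lem:exchange} with $Y=\{a\}$, a solution $Z$ that meets $C$ can be replaced by $(Z\setminus C)+a$. So it suffices to consider sets $Z$ disjoint from $C$.

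Such a set is a solution if and only if $G-(C\cup Z)$ is a block graph containing no $a$--$b$ path of length at least $2$. Indeed, such a path extends through $C$ to a cycle, which is bad because the inner vertices of the path have no neighbor in $C$. If there is no such path, then every cycle of $G-Z$ that meets $C$ lies in $N[C]$ and is not bad.

The same reasoning applies after the contraction, with the new vertex in place of $C$. The criterion involves only $G-C$, $a$ and $b$, so it is the same for both graphs.
\end{proof}

\begin{RULE}[Large twin set rule]\label{rule:twin}
Let $T$ be a set of vertices that all have the same closed neighborhood. If $\abs{T}>\abs{N(T)}$, delete one vertex $t$ of $T$.
\end{RULE}

\begin{LEM}\label{lem:twin}
Reduction Rule~\ref{rule:twin} is safe.
\end{LEM}
\begin{proof}
Given a solution $Z$ of $G-t$, we must find a solution of $G$ that is no larger. Suppose first that two vertices $t',t''$ of $T$ lie outside $Z+t$. The set $K:=N[t]\setminus(Z+t)$ is a clique, since two nonadjacent vertices of $K$ would form a bad cycle with $t'$ and $t''$. It is also the closed neighborhood of $t'$ in the block graph $G-(Z+t)$, and hence a block of that graph. Putting $t$ back only enlarges this block, so $Z$ is a solution of $G$.

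Otherwise, $\abs{Z\cap T}\ge\abs{T}-2\ge\abs{N(T)}-1$. Let $Y$ consist of all vertices of $N(T)$ but one, with $Y=\emptyset$ if $N(T)=\emptyset$. Then $\abs{Y}\le\abs{Z\cap T}$ and $N[T]\setminus Y$ is a clique. By Lemma~\ref{lem:exchange}, $(Z\setminus T)\cup Y$ is the required solution.
\end{proof}

An application of either rule can be found in polynomial time if there is one. For Rule~\ref{rule:boundary}, we examine the components of $G-X$ for all sets $X$ of at most two vertices. For Rule~\ref{rule:twin}, we examine the maximal sets of vertices with equal closed neighborhoods.

\subsection{Flowers and crowns}

A \emph{petal at $v$} is a set $P\subseteq V(G)\setminus\{v\}$ such that $G[P+v]$ is not a block graph. A solution that avoids $v$ must meet every petal at $v$, so the next rule is safe.

\begin{RULE}[Flower rule]\label{rule:flower}
Given more than $k$ pairwise disjoint petals at a vertex $v$, delete $v$ and decrease $k$ by one.
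\end{RULE}

\begin{RULE}[Crown rule]\label{rule:crown}
Let $v\in V(G)$ and $Y\subseteq V(G)\setminus\{v\}$. Suppose we are given $2\abs{Y}+1$ distinct components of $G-(Y+v)$, denoted by $C_0$ and by $C_y,C'_y$ for $y\in Y$, such that
\begin{itemize}
\item each of them contains a neighbor of $v$, and none is a petal at $v$;
\item for each $y\in Y$, both $C_y$ and $C'_y$ contain a neighbor of $y$.
\end{itemize}
Then delete all edges between $v$ and $C_0$.
\end{RULE}

\begin{LEM}\label{lem:crown}
Reduction Rule~\ref{rule:crown} is safe.
\end{LEM}
\begin{proof}
Let $G'$ be the new graph, and let $C$ be the union of the given components. Note that $G-v=G'-v$ and $G-C=G'-C$. In both graphs, $N(C)\subseteq Y+v$, and $C+v$ induces a block graph, as it consists of block graphs glued at $v$.

Let $Z$ be a solution of one of the two graphs. If $v\in Z$, then $Z$ is a solution of both. Suppose that $v\notin Z$. For each $y\in Y$, both graphs have a cycle that runs from $v$ through $C_y$ to $y$ and returns through $C'_y$. It is bad, since no edge joins $C_y$ to $C'_y$. These cycles share only $v$, so $\abs{Z\cap(C\cup Y)}\ge\abs{Y}$. Hence $(Z\setminus C)\cup Y$ is no larger than $Z$, and by Lemma~\ref{lem:exchange} it is a solution of both graphs.
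\end{proof}

We apply Rules~\ref{rule:flower} and~\ref{rule:crown} only when the procedure of the next section finds them.

\section{Reducing the neighborhood of a vertex}\label{sec:tame}

The following notion takes the place of small complete degree in~\cite{KK}. A vertex $v$ is \emph{tame} if there is a set $D_v\subseteq V(G)\setminus\{v\}$ of at most $3k$ vertices such that
\begin{itemize}
\item no diamond of $G-D_v$ contains $v$, and
\item $N(v)\setminus D_v$ induces a disjoint union of at most $4k$ cliques.
\end{itemize}

\begin{PROP}\label{prop:tame}
Given $(G,k)$ and a vertex $v$, we can in polynomial time either find an application of Rule~\ref{rule:flower} or~\ref{rule:crown}, or conclude that $v$ is tame.
\end{PROP}

The proposition follows quickly from the next lemma.

\begin{LEM}\label{lem:star}
Given a vertex $v$ and an independent set $A\subseteq N(v)$ with $\abs{A}>4k$, we can find an application of Rule~\ref{rule:flower} or~\ref{rule:crown} in polynomial time.
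\end{LEM}
\begin{proof}
Since $A$ is independent, every $A$-path of $G-v$ forms a bad cycle with $v$, and is therefore a petal at $v$. We maintain a family $\cP$ of pairwise disjoint $A$-paths of $G-v$, initially empty. Each round below either finds an application of a rule or enlarges $\cP$, so there are at most $k+2$ rounds.

First extend $\cP$ greedily to a maximal family, and let $U$ be the union of its paths. By maximality, each component of $G-(U+v)$ contains at most one vertex of $A$. The paths of $\cP$, together with those components that are petals at $v$, are pairwise disjoint petals. If there are more than $k$ of them, Rule~\ref{rule:flower} applies. Otherwise $\abs{\cP}\le k$, and these petals contain at most $2k$ vertices of $A$ in total. So the set $\cC$ of components of $G-(U+v)$ that contain a vertex of $A$ and are not petals has more than $2k$ members.

Assign as many members of $\cC$ as possible to vertices of $U$, where a component may be assigned only to one of its neighbors and each vertex receives at most two components. This amounts to a maximum matching between $\cC$ and two copies of $U$.

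\smallskip
\emph{Case 1: two distinct vertices $x,y$ of one path $P\in\cP$ both receive a component.}
Name the ends of $P$ as $a$ and $b$ so that $a,x,y,b$ appear in this order, possibly with $a=x$ or $y=b$. Follow $P$ from $a$ to $x$, and continue inside a component assigned to $x$ until its vertex of $A$ is reached. Do the same from $b$ through $y$. The two components are distinct, so we obtain two disjoint $A$-paths that avoid the other paths of $\cP$. Replace $P$ by them and start the next round.

\smallskip
\emph{Case 2: on each path of $\cP$, at most one vertex receives a component.}
Then at most $2k$ components are assigned, so some $C_0\in\cC$ is unassigned. Starting from $C_0$, move alternately from a component to any of its neighbors in $U$, and from a vertex of $U$ to any component assigned to it. Let $Y$ be the set of vertices of $U$ that can be reached.

Every $y\in Y$ receives two components $C_y$ and $C'_y$. Otherwise, take a shortest sequence of moves from $C_0$ to $y$ and reassign each component on it to the vertex that follows it; this gives a larger assignment. By the definition of $Y$, the components $C_0$ and $C_y,C'_y$ for $y\in Y$ have all their neighbors in $Y+v$. They are therefore components of $G-(Y+v)$, and Rule~\ref{rule:crown} applies to them.
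\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Greedily choose a maximal family of diamonds that contain $v$ and are otherwise disjoint. Each of them, with $v$ removed, is a petal at $v$. If there are more than $k$, Rule~\ref{rule:flower} applies. Otherwise, let $D_v$ be the set of their vertices other than $v$. Then $\abs{D_v}\le 3k$, and no diamond of $G-D_v$ contains $v$. In particular, $N(v)\setminus D_v$ contains no induced path on three vertices, so it induces a disjoint union of cliques. If there are at most $4k$ cliques, then $v$ is tame. If there are more, choose one vertex from each and apply Lemma~\ref{lem:star}.
\end{proof}

\section{Bounding the size of a reduced instance}\label{sec:size}

An instance is \emph{reduced} if Rules~\ref{rule:boundary} and~\ref{rule:twin} do not apply and every vertex is tame.

\begin{PROP}\label{prop:size}
A reduced \textsc{Yes}-instance $(G,k)$ has at most $175k^2+k$ vertices.
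\end{PROP}
\begin{proof}
Fix a solution $S$ with $\abs{S}\le k$, and let $F:=G-S$. In this proof, ``block'' means a block of $F$. Each $v\in S$ \emph{marks} some vertices and blocks of $F$ as follows.
\begin{itemize}
\item It marks every vertex of $D_v\setminus S$.
\item For each of the at most $4k$ cliques $K$ that make up $N(v)\setminus D_v$, it marks the vertex of $K\setminus S$ if $\abs{K\setminus S}=1$, and the block containing $K\setminus S$ if $\abs{K\setminus S}\ge2$.
\end{itemize}
Counted with multiplicity, there are at most $m:=7k^2$ marks. For a block $B$, let $S_B$ be the set of vertices of $S$ that mark $B$. The marks determine the neighborhood of every unmarked vertex $x$ of $F$:
\begin{equation}\label{eq:nbr}
x\text{ is adjacent to }v\in S\iff v\in S_B\text{ for some block }B\text{ containing }x.
\end{equation}
To see this, note that $x\notin D_v$. If $x$ is adjacent to $v$, then $x$ lies in one of the cliques $K$. As $x$ is unmarked, $\abs{K\setminus S}\ge2$, so $v$ marks a block containing $x$. Conversely, a block $B$ marked by $v$ contains two neighbors of $v$ outside $D_v$. If $x\in B$ were not adjacent to $v$, then these two vertices, $x$ and $v$ would induce a diamond of $G-D_v$. This proves~\eqref{eq:nbr}.

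Call a vertex of $F$ \emph{free} if it is unmarked and lies in exactly one block, and let $L_B$ be the set of free vertices of a block $B$. Let $\cT$ be the incidence forest of $F$ with the free vertices removed. By~\eqref{eq:nbr}, every vertex of $L_B$ has closed neighborhood $B\cup S_B$. Since Rule~\ref{rule:twin} does not apply,
\begin{equation}\label{eq:free}
\abs{L_B}\le\abs{B\setminus L_B}+\abs{S_B}=\deg_{\cT}(B)+\abs{S_B}.
\end{equation}
It remains to bound the size of $\cT$, for which we make two claims.

\smallskip
\emph{(i) Every node of degree at most $1$ in $\cT$ is marked.}
An unmarked vertex of $F$ with degree at most $1$ in $\cT$ is not free, so it lies in no block. By~\eqref{eq:nbr} it is isolated in $G$, and Rule~\ref{rule:boundary} would delete it. If $B$ is an unmarked block with degree at most $1$ in $\cT$, then $L_B\ne\emptyset$, $N[L_B]=B$ and $\abs{N(L_B)}\le1$. So Rule~\ref{rule:boundary} would delete $L_B$.

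\smallskip
\emph{(ii) No path of $\cT$ consists of six unmarked nodes of degree $2$.}
Such a path would contain consecutive nodes $B_1,x_1,B_2,x_2,B_3$, where the $B_i$ are blocks. Let $x_0$ and $x_3$ be the other neighbors of $B_1$ and $B_3$ in $\cT$, and let
\[C:=\{x_1,x_2\}\cup L_{B_1}\cup L_{B_2}\cup L_{B_3}.\]
The vertices of $C$ are unmarked and lie only in the unmarked blocks $B_1,B_2,B_3$. By~\eqref{eq:nbr} they have no neighbor in $S$, and so $N(C)=\{x_0,x_3\}$. Moreover, $C$ is connected and $N[C]\subseteq V(F)$ induces a block graph. So Rule~\ref{rule:boundary} would contract $C$.

\smallskip
A forest has no more nodes of degree at least $3$ than leaves. Hence, by~(i), at most $2m$ nodes of $\cT$ are marked or have degree at least $3$. All other nodes have degree $2$, and suppressing them leaves a forest with at most $2m$ edges. By~(ii), each of these edges accounts for at most five suppressed nodes. Thus $\abs{E(\cT)}\le\abs{V(\cT)}\le12m$. Summing~\eqref{eq:free} over all blocks shows that there are at most $\abs{E(\cT)}+m\le13m$ free vertices. Every other vertex of $F$ is a node of $\cT$, so
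\[\abs{V(G)}\le k+13m+12m=175k^2+k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Look for an application of Rule~\ref{rule:boundary} or~\ref{rule:twin}, and run the procedure of Proposition~\ref{prop:tame} at every vertex. As soon as an application of some rule is found, perform it and start again. If $k$ drops to $0$, test whether $G$ is a block graph and return a trivial instance with the same answer.

Every rule is safe, decreases $\abs{V(G)}+\abs{E(G)}$, and does not increase $k$. So, unless we have already stopped, we reach an equivalent reduced instance in polynomial time. If it has at most $175k^2+k$ vertices, return it. Otherwise it is a \textsc{No}-instance by Proposition~\ref{prop:size}, and we return a trivial \textsc{No}-instance.
\end{proof}

\end{document}
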